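\documentclass[a4paper,10pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\TB}{\mathcal B}
\newcommand{\TR}{\mathcal R}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{Proof of #1.}}

\begin{document}

\title{On the Hardness of Geometric Simultaneous Embedding for Two Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{geometric simultaneous embedding} of two graphs with a common vertex set is a placement of the vertices that makes the straight-line drawing of each graph crossing-free. Some pairs of trees have no such embedding, even when one tree is a path. Recognizing the embeddable pairs is NP-hard for general planar graphs, but the complexity for trees has remained open. We prove that the problem is NP-hard for two trees. This holds even if one tree has depth $2$, the other has depth $4$, and their common edges form a star. The value $2$ cannot be lowered. The proof rests on a structural fact: if many copies of a shallow tree are drawn together with a tree of depth $2$, then one copy is confined, up to boundedly many exceptions, to boundedly many convex regions.
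\end{abstract}

\section{Introduction}

Drawing several graphs on one set of vertices is a basic task in graph drawing; see~\cite{bkr} for a survey. Its most rigid form was introduced by Brass \emph{et al.}~\cite{brass}. A \emph{geometric simultaneous embedding} of $G_1=(U,E_1)$ and $G_2=(U,E_2)$ places $U$ in the plane so that both straight-line drawings are planar. An edge of $G_1$ may cross an edge of $G_2$.

Much of the work on this notion asks which pairs of trees can be embedded. Two caterpillars always can~\cite{brass}, and so can a tree and a matching~\cite{cabello}. Geyer \emph{et al.}~\cite{gkv} and Kutz~\cite{kutz} found pairs of trees that cannot. Angelini \emph{et al.}~\cite{agkn} gave a tree of depth $4$ and a path that cannot, and showed that a tree of depth $2$ and a path always can. These results give sufficient conditions and counterexamples. They leave open whether the embeddable pairs can be recognized efficiently.

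For two arbitrary planar graphs, recognition is NP-hard, as shown by Estrella-Balderrama \emph{et al.}~\cite{egjpss}. It is complete for the existential theory of the reals when the number of graphs is unbounded~\cite{ck,kr} or is a large constant~\cite{schaefer}. To our knowledge, no hardness result was known for two trees. Trees have no cycles from which a rigid frame could be built. Moreover, any two trees can be embedded simultaneously if edges may bend, even with common edges drawn identically~\cite{frati}. So every obstruction has to come from the straightness of the edges.

In this paper we show that the problem is NP-hard for two trees, of depths $2$ and $4$. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, non-embeddable pairs of trees have no short certificates. Our trees share edges and neither is a path, so the complexity for a tree and a path is not settled here.

The idea is as follows. The first tree has a star for each variable of an ordering problem, and the rotation at its root orders the variables. The second tree has a small \emph{tester} for each constraint. If the stars were thin and parallel, the tester of a violated constraint could not be drawn. Nothing forces them to be so. We prove instead that, once the testers are replicated often enough, the variables can be colored with a constant number of colors so that stars of one color behave as if they were parallel. We then amplify the ordering problem until no such coloring can hide all violations.

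The tester is the ten-vertex level nonplanar tree of Fowler and Kobourov~\cite{fk}, and using it with regions in place of levels is an idea of~\cite{agkn}. A star common to both trees appears in~\cite{gkv,kutz}. Ramsey's theorem was applied to straight-line drawings of this kind in~\cite{eppstein,agkn}, and betweenness constraints were encoded by level planarity in~\cite{proper}.

Sect.~\ref{se:pre} fixes terminology and treats the tester. Sect.~\ref{se:con} describes the two trees. Sect.~\ref{se:over} states the lemmata and derives the theorem from them, and Sect.~\ref{se:proofs} proves the lemmata. Sect.~\ref{se:alg} constructs the embedding for satisfiable instances. Sect.~\ref{se:end} lists open questions.

\section{Preliminaries}\label{se:pre}

The \emph{depth} of a rooted tree is the largest distance of a vertex from the root. Planarity survives small perturbations. So, in a given embedding, we assume that no three vertices are collinear and that no two edges are parallel. The \emph{sides} of a segment are the sides of its supporting line. The nonplanarity of $K_{3,3}$ is used in the following form.

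\begin{property}\label{pr:k33}
There are no six pairwise disjoint connected sets $X_1,X_2,X_3,Y_1,Y_2,Y_3$ in the plane, each a finite union of points and open segments, such that every $X_i\cup Y_j$ is connected.
\end{property}

A \emph{constraint} $(m;p,q)$ consists of three distinct variables, the last two unordered. A linear order \emph{satisfies} it if $m$ does not lie between $p$ and $q$. Deciding whether a set of constraints is satisfiable is NP-hard. Indeed, \textsc{Betweenness} is NP-hard~\cite{opatrny}, and ``$b$ lies between $a$ and $c$'' is the conjunction of $(a;b,c)$ and $(c;a,b)$.

A \emph{tester} is a tree with a root $\rho$, three children $x_1,x_2,x_3$ of $\rho$, and two children $y_i,z_i$ of each $x_i$. The next lemma is a version of~\cite[Lemma~1]{agkn}.

\begin{lemma}\label{le:tester}
Let two disjoint chords $\alpha,\beta$ cut a convex polygon into three parts. A tester has no planar straight-line drawing with $\rho,x_1,x_2,x_3$ inside the middle part, all $y_i$ inside the part beyond $\alpha$, and all $z_i$ inside the part beyond $\beta$.
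\end{lemma}

\begin{proof}
By convexity, $\rho x_i$ meets neither chord, $x_iy_i$ meets only $\alpha$, and $x_iz_i$ meets only $\beta$. Let $X_i$ consist of $x_i$ and its three edges, followed up to but not including $\rho$, $\alpha$, and $\beta$. These sets, together with $\{\rho\}$, $\alpha$, and $\beta$, contradict Property~\ref{pr:k33}.\qed
\end{proof}

\section{The Construction}\label{se:con}

Let $I$ be a set of constraints on a set $V$ of at least three variables. We use absolute constants $D$, $h$, and $M$. Put $D=86$, so that $(3/2)^D>10^{15}$. Put $h=g(D)$, where $g(0)=1$ and $g(k+1)=4g(k)+1$. The constant $M$ is a Ramsey number depending only on $D$; it is fixed in Lemma~\ref{le:lanes}.

\subsection{The Amplified Instance}

Let $W=V^h$ be the set of words of length $h$ over $V$. We call these words \emph{levels}. For a word $w$, let $[w]$ be the set of levels with prefix $w$. The instance $I^*$ has variable set $W$. For each word $w$ of length less than $h$, it contains the constraints $(y;x,z)$ such that
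\begin{itemize}
\item[(A1)] $y\in[wm]$, $x\in[wp]$, $z\in[wq]$, where $(m;p,q)\in I$; or
\item[(A2)] $y\in[wu]$ and $x,z\in[wv]$, where $u\neq v$ are letters and $x\ne z$.
\end{itemize}

\begin{property}\label{pr:lex}
If an order of $V$ satisfies $I$, then the induced lexicographic order of $W$ satisfies $I^*$.
\end{property}

\subsection{Tree $\TR$}

The \emph{red} tree $\TR$ has a root $r$. The children of $r$ are a \emph{center} $c_a$ for each level $a\in W$, and $M$ \emph{joints} $j_1,\dots,j_M$. The centers are leaves of $\TR$. For each joint $j_t$ and each constraint $(m;p,q)\in I^*$ there is a separate tester whose root is a child of $j_t$. In this tester, $\rho$ and the $x_i$ are assigned level $m$, the $y_i$ level $p$, and the $z_i$ level $q$.

The subtree rooted at $j_t$ is the \emph{copy} $R_t$. The copies are pairwise disjoint and isomorphic. For a vertex $u$ or an edge $f$ of their common shape, we write $u_t$ or $f_t$ for its instance in $R_t$. Each copy has depth $3$, and $\TR$ has depth $4$.

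\subsection{Tree $\TB$}

The \emph{blue} tree $\TB$ has the same vertices, the same root, and the same edges at the root. In addition, every tester vertex of level $a$ is a leaf attached to $c_a$. These edges form the \emph{fan} of $a$, and we direct them away from $c_a$. The fan edge ending at $u_t$ is denoted by $b_t(u)$.

Thus $\TB$ has depth $2$, and the common edges of the two trees form a star. The edges $rc_a$ are the \emph{spokes}. They belong to both trees, so no edge crosses them. The trees have $O(|V|^{3h})$ vertices and can be built in polynomial time.

\section{Overview}\label{se:over}

Suppose that $I$ is unsatisfiable and that $\TR$ and $\TB$ nevertheless have a geometric simultaneous embedding. Order the levels by the clockwise order of their spokes, starting anywhere. For sets of levels, $X<Y$ means that all of $X$ precedes all of $Y$. We first find a bounded family of violated constraints that is hard to color.

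\medskip\noindent\textbf{Towers:}
A \emph{$0$-tower} is a single level, and has no triples. A \emph{$(k+1)$-tower} is the union of three $k$-towers $X<Y<Z$ such that $(y;x,z)\in I^*$ for all $x\in X$, $y\in Y$, $z\in Z$. Its \emph{triples} are these $\{x,y,z\}$, together with the triples of $X$, $Y$, and $Z$. Every triple is thus a violated constraint.

\begin{lemma}\label{le:tower}
If $I$ is unsatisfiable, then every linear order of $W$ contains a $D$-tower.
\end{lemma}

\begin{lemma}\label{le:colors}
A coloring of a $k$-tower with no monochromatic triple uses at least $(3/2)^k$ colors.
\end{lemma}

Fix a $D$-tower. From now on we keep only its $3^D$ levels and, in each copy, only the joint and the testers of its triples. The size of a copy is now bounded in terms of $D$. We shall color the tower with at most $10^{15}$ colors and no monochromatic triple. The next lemma ties the order of the levels to the geometry.

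\begin{lemma}\label{le:order}
Let $e$ be a directed edge of a copy. List, along $e$, the levels of the fan edges that cross $e$ and have their center on the right of $e$. If the list is not empty, let $\pi$ be its first entry. Then the list consists of entries equal to $\pi$, then entries larger than $\pi$ in nondecreasing order, then entries smaller than $\pi$ in nondecreasing order, and then entries equal to $\pi$. The last three groups may be empty.
\end{lemma}

We call $\pi$ the \emph{pivot} of the directed edge $e$.

\medskip\noindent\textbf{Lanes:}
A \emph{lane} of a copy $R$ is an ordered pair $\lambda=(E,E')$ of edges of other copies. A level \emph{uses} $\lambda$ if one of its fan edges crosses first $E$ and then $E'$. A tester vertex of $R$ is \emph{caught} by $\lambda$ if its level uses $\lambda$, and its own fan edge crosses $E$ and does not cross $E'$ afterwards.

The essential point of the next lemma is that the numbers $12$ and $18$ do not depend on the size of the copies.

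\begin{lemma}\label{le:lanes}
If $M$ is large enough in terms of $D$, then there are a copy $R$, a set $\Lambda$ of at most $12$ lanes of $R$, and at most $18$ exceptional levels, such that every tester vertex of $R$ on any other level is caught by a lane of $\Lambda$.
\end{lemma}

\noindent\textbf{Classes:}
Set aside the exceptional levels. For each $(E,E')\in\Lambda$, also set aside the pivots of both directions of $E$. This removes at most $42$ levels. Two remaining levels are in the same \emph{class} if they use the same lanes of $\Lambda$ and, for each such lane $(E,E')$,
\begin{itemize}
\item their centers are on the same side of $E$, and on the same side of $E'$; and
\item with $E$ directed so that these centers are on its right, the two levels are both larger or both smaller than its pivot.
\end{itemize}
There are at most $9^{12}$ classes. Fix one, say $a_1<\dots<a_N$, with $N\geq5$. The lanes of $\Lambda$ used by its levels are the \emph{lanes of the class}.

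\medskip\noindent\textbf{Rungs:}
Let $\lambda=(E,E')$ be a lane of the class, with $E$ directed as above. For each $i$, choose a fan edge of $a_i$ that crosses $E$ and then $E'$. Its part between these crossings is the \emph{rung} $A^\lambda_i$. For $i<j$, let $Q^\lambda(i,j)$ be the quadrilateral bounded by $A^\lambda_i$, $A^\lambda_j$, $E$, and $E'$. Put
\[
Q^\lambda=Q^\lambda(1,N),\qquad Q^\lambda_i=Q^\lambda\bigl(\max(i-1,1),\min(i+1,N)\bigr).
\]

\begin{lemma}\label{le:rungs}
For every lane $\lambda$ of the class, the following hold.
\begin{itemize}
\item[(i)] Each $Q^\lambda(i,j)$ is convex, and $A^\lambda_{i+1},\dots,A^\lambda_{j-1}$ are disjoint chords of it, in this order.
\item[(ii)] A point of the fan of $a_i$ that lies in the interior of $Q^\lambda$ belongs to $Q^\lambda_i$.
\item[(iii)] A vertex of level $a_i$ caught by $\lambda$, where $1<i<N$, lies in the interior of $Q^\lambda$.
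\item[(iv)] A directed segment crossing $A^\lambda_i$ has $c_{a_i}$ on its right if it crosses in the direction of increasing indices, and on its left otherwise.
\end{itemize}
\end{lemma}

So the fans of a class are ordered and separated inside each $Q^\lambda$. A tester might still avoid Lemma~\ref{le:tester} by spreading over several of these regions. We show that this is rare.

\medskip\noindent\textbf{Escaping edges:}
Call the levels $a_3,\dots,a_{N-2}$ \emph{inner}. A tester edge of $R$ with both ends on inner levels \emph{escapes} if, for some lane $\lambda$ of the class, exactly one of its ends lies in $Q^\lambda$.

\begin{lemma}\label{le:escape}
An escaping edge can be directed, say from level $a_i$ to level $a_j$, so that for two distinct lanes $\lambda,\mu$ of the class it crosses
\[
A^\lambda_{i+1},\dots,A^\lambda_N,\;A^\mu_1,\dots,A^\mu_{j-1}
\]
in this order, with the centers of all these rungs on its right.
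\end{lemma}

Fix such a direction and such lanes for each escaping edge, and call $(\lambda,\mu;i,j)$ its \emph{type}.

\begin{lemma}\label{le:overlap}
If two escaping edges, possibly equal, have types $(\lambda,\mu;i,j)$ and $(\lambda,\mu;i',j')$, then $j\leq i'+2$.
\end{lemma}

These lemmata give the coloring.

\begin{proposition}\label{pr:no}
If $I$ is unsatisfiable, then $\TR$ and $\TB$ have no geometric simultaneous embedding.
\end{proposition}

\begin{proof}
Suppose they have one, and use the notation above. Give a private color to each level that was set aside, and to each level of a class with at most four members.

Consider a class with $N\geq5$. For each pair $(\lambda,\mu)$ that occurs in a type, let $\tau$ be the least $i$ among the types $(\lambda,\mu;i,j)$. By Lemma~\ref{le:overlap}, all these types have $i\geq\tau$ and $j\leq\tau+2$. Hence the closed interval with ends $i$ and $j$ contains one of $\tau,\tau+1,\tau+2$. Give private colors to the levels with these three indices, for each of the at most $132$ pairs $(\lambda,\mu)$, and to $a_1,a_2,a_{N-1},a_N$.

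The other indices of the class form at most $133$ intervals, and no edge with both ends in one interval escapes. Use two new colors for each interval, one for its even and one for its odd indices. In total we use at most $42+(400+266)\cdot9^{12}<10^{15}$ colors.

By Lemma~\ref{le:colors}, some triple of the tower is monochromatic. It consists of levels $a_i<a_j<a_k$ of one interval, with $i+1\leq j-1$ and $j+1\leq k-1$. Consider the tester of $(a_j;a_i,a_k)$ in $R$. Its root is caught by a lane $\lambda$, so it lies in $Q^\lambda$ by Lemma~\ref{le:rungs}(iii). None of its edges escapes, so all ten vertices lie in $Q^\lambda$. By Lemma~\ref{le:rungs}(ii), its vertices of levels $a_i$, $a_j$, and $a_k$ lie in $Q^\lambda_i$, $Q^\lambda_j$, and $Q^\lambda_k$, respectively. The chords $A^\lambda_{j-1}$ and $A^\lambda_{j+1}$ now contradict Lemma~\ref{le:tester}.\qed
\end{proof}

The converse is proved in Sect.~\ref{se:alg}.

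\begin{proposition}\label{pr:yes}
If $I$ is satisfiable, then $\TR$ and $\TB$ have a geometric simultaneous embedding.
\end{proposition}

\begin{theorem}\label{th:main}
It is NP-hard to decide whether two trees have a geometric simultaneous embedding. This remains true if the trees have depths $2$ and $4$ and their common edges form a star.
\end{theorem}

\begin{proof}
The trees of Sect.~\ref{se:con} have the stated form and are built from $I$ in polynomial time. By Propositions~\ref{pr:no} and~\ref{pr:yes}, they have an embedding if and only if $I$ is satisfiable.\qed
\end{proof}

\section{Detailed Proofs}\label{se:proofs}

\proofof{Lemma~\ref{le:tower}}
We use a standard rank for sets of words. Let $\rk(\emptyset)=0$, and let $\rk(S)\geq1$ for nonempty $S\subseteq W$. For $k\geq1$, let $\rk(S)\geq k+1$ if there is a word $w$ such that $\rk(S\cap[wv])\geq k$ for every $v\in V$. The rank of $S$ is the largest value obtained in this way. Rank is monotone under inclusion, singletons have rank $1$, and $\rk(W)=h+1$.

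Rank is also subadditive. We show by induction on $k$ that $\rk(S_1\cup S_2)\geq k$ implies $\rk(S_1)+\rk(S_2)\geq k$. This is clear for $k\le1$. Let $w$ witness $\rk(S_1\cup S_2)\geq k+1$. By induction,
\[
\rk(S_1\cap[wv])+\rk(S_2\cap[wv])\geq k\qquad\text{for all }v\in V.
\]
If $\rk(S_1)+\rk(S_2)\leq k$, then $\rk(S_i\cap[wv])=\rk(S_i)$ for both $i$ and all $v$. For a nonempty $S_i$ this gives $\rk(S_i)\geq\rk(S_i)+1$, which is absurd.

It follows that a set of rank at least $4k$ can be cut, along the given order, into four consecutive parts of rank at least $k$. Indeed, the shortest initial part of rank at least $k$ has rank exactly $k$, and removing it lowers the rank by at most $k$.

We now prove by induction that every set $S$ of rank at least $g(k)$ contains a $k$-tower. The case $k=0$ is trivial. Let $\rk(S)\geq4g(k)+1$, with witness $w$. Cut each $S\cap[wv]$ into parts
\[
P_v^1<P_v^2<P_v^3<P_v^4
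\]
of rank at least $g(k)$. Each part contains a $k$-tower. The \emph{span} of a part is the smallest interval of $W$ containing it.

Suppose that the spans of the parts $P_v^2$, $v\in V$, are pairwise disjoint. They define an order of $V$, which violates some $(m;p,q)\in I$. By (A1), towers in $P_p^2$, $P_m^2$, and $P_q^2$ form a $(k+1)$-tower.

Otherwise the spans of $P_u^2$ and $P_v^2$ share an element $\theta$, for some $u\neq v$. Name them so that $\max P_u^3<\max P_v^3$. Then $P_v^1<\{\theta\}<P_u^3<P_v^4$. By (A2), towers in these three parts form a $(k+1)$-tower.

Since $\rk(W)\geq g(D)$, the lemma follows.\qed

\proofof{Lemma~\ref{le:colors}}
The claim is trivial for $k=0$. In a $(k+1)$-tower, each of the three $k$-towers uses at least $(3/2)^k$ colors, and no color occurs in all three. So at least $\frac32(3/2)^k$ colors occur.\qed

\proofof{Lemma~\ref{le:order}}
Cut each of the fan edges concerned at its crossing with $e$. The initial pieces, the spokes, and $e$ form a plane graph, in which all pieces reach $e$ from its right.

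Three pieces of distinct levels give three internally disjoint paths from $r$ to $e$. Contracting $e$ shows that their order along $e$ agrees with the clockwise cyclic order of their spokes.

Next, suppose that an entry $b\neq a$ occurs between two entries $a$. The two pieces of level $a$ and a part of $e$ bound a triangle, which contains $c_b$ in its interior. The center of any piece of another level that reaches $e$ outside this triangle lies outside the triangle. But all centers other than $c_a$ are joined to $r$ by spokes that avoid the boundary of the triangle. So there is no such piece, and all entries before the first of the two $a$'s or after the second are equal to $a$.

Hence the entries of each level other than $\pi$ are consecutive, and $\pi$ occurs only at the two ends. The cyclic order of the spokes gives the rest.\qed

\proofof{Lemma~\ref{le:lanes}}
Color each triple of indices $t_1<t_2<t_3$ as follows. For every fan edge ending in one of the three copies, record the ordered list of edges of these copies that it crosses. In this record, name each vertex and edge by its place in the common shape and by the position of its index among $t_1,t_2,t_3$. The number of colors is bounded in terms of $D$. By Ramsey's theorem~\cite{grs}, we can fix $M$ so that some nine indices have all their triples colored alike. Rename them $1,\dots,9$ in order, and consider only $R_1,\dots,R_7$ from now on. Since smaller sets of indices can be padded with $8$ and $9$, we have:
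\begin{itemize}
\item[(H)] Whether $b_t(u)$ crosses $f_s$, and whether it crosses $f_s$ before $f'_{s'}$, depend only on $u,f,f'$ and on the relative order of $s,s',t$.
\end{itemize}

We take $R=R_4$. For a tester vertex $u$, consider the last crossing of $b_4(u)$ with a copy other than $R_4$. If there is none, $u$ is \emph{free}. Otherwise this crossing lies on an edge $f_s$. If $s<4$, then by (H) the edge $b_4(u)$ crosses $f_1,f_2,f_3$ in this order or in the reverse order, so $s\in\{1,3\}$. Likewise $s\in\{5,7\}$ if $s>4$. Call $u$ \emph{remote} if $s\in\{1,7\}$, \emph{rising} if $s=3$, and \emph{falling} if $s=5$. The exceptional levels are those containing a free or a remote vertex.

\smallskip\emph{At most two levels contain free vertices.}
If $u$ is free, then by (H) each $b_t(u)$ meets only the copy $R_t$. For $t=1,2,3$, follow $b_t(u)$ from its center up to, but not including, its first point on $R_t$. The union of the three pieces is connected. Three such unions on distinct levels, together with $R_1,R_2,R_3$, contradict Property~\ref{pr:k33}.

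\smallskip\emph{At most sixteen levels contain remote vertices.}
By symmetry, it suffices to rule out nine vertices on distinct levels, all with $s=1$. Let $u$ be one of them, with edge $f$. By (H), for $t=2,3,4$ the edge $b_t(u)$ crosses $f_1$, and afterwards meets no copy other than $R_t$. Let $\sigma(u)$ be the shortest subsegment of $f_1$ containing these three crossings.

Direct the edges of $R_1$ arbitrarily. Reversing all of them if necessary, we may assume that at least five of the nine vertices have their center on the right of their edge $f_1$. Whenever several of these share an edge, drop the one on the pivot level, if there is one. At least three vertices remain, and by Lemma~\ref{le:order} their segments $\sigma(u)$ are pairwise disjoint.

Extend each $\sigma(u)$ along $b_t(u)$, for $t=2,3,4$, up to but not including the next point of $R_t$. The three extended sets are pairwise disjoint, since fans are disjoint and the extensions do not return to $R_1$. Together with $R_2,R_3,R_4$ they contradict Property~\ref{pr:k33}.

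\smallskip\emph{A segment for each remaining vertex.}
Let $u$ be rising, with edge $f$. By (H), whenever $s<t$:
\begin{itemize}
\item[($*$)] $b_t(u)$ crosses $f_s$, and afterwards meets no $R_{s'}$ with $s'\leq s$ or $s'>t$.
\end{itemize}
Thus $b_6(u)$ crosses $f_3,f_4,f_5$ in this order, and avoids $R_3$ after $f_4$. It also avoids $R_5$ between $f_3$ and $f_4$, since by (H) an edge of $R_5$ crossed after $f_3$ is crossed after $f_4$ as well.

Let $\alpha(u)$ be the longest subsegment of $b_6(u)$ through the crossing with $f_4$ whose interior avoids $R_3\cup R_5$. It runs from $R_3$ to $R_5$, meets $R_4$, and lies between the crossings with $f_3$ and $f_5$. For a falling vertex, define $\alpha(u)\subset b_2(u)$ in the same way, replacing each index $t$ by $8-t$. The segments $\alpha(u)$ lie on distinct fan edges and contain no center, so they are pairwise disjoint.

\smallskip\emph{Six edges meet all these segments.}
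If there are no such segments, we are done. Otherwise subdivide $R_4$ at its crossings with them, and let $K$ be a minimal subtree meeting all of them. Each leaf of $K$ is the only point of $K$ on some $\alpha(u)$.

Suppose that $K$ has three leaves. Take the interiors of three corresponding segments on one side. On the other side take $R_3$, $R_5$, and $K$ without these three leaves. This contradicts Property~\ref{pr:k33}.

So $K$ is a path or a point. As $R_4$ has depth $3$, there is a set $\mathcal F$ of at most six edges of the common shape such that every $\alpha(u)$ is crossed by $F_4$ for some $F\in\mathcal F$. Let
\[
\Lambda=\{(F_3,F_5),\,(F_5,F_3): F\in\mathcal F\}.
\]

Let $u$ be rising, and let $F_4$ cross $\alpha(u)$. Then $b_6(u)$ crosses $f_3,F_4,f_5$ in this order. By (H), it crosses $F_3,f_4,F_5$ in this order, so the level of $u$ uses $(F_3,F_5)$. Again by (H), $b_4(u)$ crosses $F_3$ after $f_2$. By ($*$), it does not meet $R_5$ afterwards. Hence $u_4$ is caught by $(F_3,F_5)$. Symmetrically, a falling vertex is caught by a lane $(F_5,F_3)$.\qed

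\proofof{Lemma~\ref{le:rungs}}
By Lemma~\ref{le:order} and the definition of a class, the fan edges of $a_1,\dots,a_N$ that cross $E$ do so in nondecreasing order of level.

(i) All rungs end on the left of $E$. All rungs start on the side of $E'$ that contains the centers. So the four ends of $A^\lambda_i$ and $A^\lambda_j$ are in convex position, with two opposite sides of their hull on $E$ and $E'$. The two rungs are disjoint, so they are the other two sides. A rung of intermediate index starts between them on $E$ and crosses no other rung. Hence it is a chord ending on $E'$, and these chords appear in order.

(ii) The center $c_{a_i}$ is on the right of $E$, and thus outside $Q^\lambda$. A fan edge cannot enter the interior of $Q^\lambda$ by crossing a rung. It cannot enter through $E'$, because its center and $Q^\lambda$ are on the same side of $E'$. So it enters through $E$, after $A^\lambda_{i-1}$ and before $A^\lambda_{i+1}$, as far as these exist. It crosses neither of them.

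(iii) The fan edge of the vertex crosses $E$ between $A^\lambda_{i-1}$ and $A^\lambda_{i+1}$, and so enters $Q^\lambda_i$. It cannot cross $E$ again or cross a rung, and it does not cross $E'$ afterwards.

(iv) The directed edge $E$ crosses the fan edge containing $A^\lambda_i$ in the direction of increasing indices, and has $c_{a_i}$ on its right. For any segment crossing this fan edge, the side on which the center lies is determined by the direction of the crossing.\qed

\proofof{Lemma~\ref{le:escape}}
Let the edge be $uv$, with $u\in Q^\lambda$ and $v\notin Q^\lambda$, and direct it from $u$ to $v$. Let $\mu$ be a lane that catches $v$. By Lemma~\ref{le:rungs}(iii) we have $v\in Q^\mu$, so $\mu\neq\lambda$. By Lemma~\ref{le:rungs}(ii), a vertex on an inner level that lies in $Q^\nu$, for a lane $\nu$ of the class, lies in the interior of $Q^\nu(2,N-1)$.

The edge $uv$ crosses no edge of a lane, as these are red. So it leaves $Q^\lambda$ at a point $X$ of $A^\lambda_1$ or $A^\lambda_N$. Assume first that $X\in A^\lambda_N$. By Lemma~\ref{le:rungs}(iv), $c_{a_N}$ is on the right of $uv$.

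We have $u\notin Q^\mu$. Otherwise, by convexity, all of $uv$ would lie in the interior of $Q^\mu(2,N-1)$. Its point $X$ belongs to the fan of $a_N$, which would contradict Lemma~\ref{le:rungs}(ii).

Hence $uv$ enters $Q^\mu$ at a point $Y$ of $A^\mu_1$ or $A^\mu_N$. The second case would put $c_{a_N}$ on the left of $uv$, so $Y\in A^\mu_1$. Moreover, $Y$ comes after $X$. Otherwise this point of the fan of $a_1$ would lie in the interior of $Q^\lambda(2,N)$, again contradicting Lemma~\ref{le:rungs}(ii).

Let $a_i$ and $a_j$ be the levels of $u$ and $v$. Then $u\in Q^\lambda_i$ and $v\in Q^\mu_j$, and the claimed crossings follow from parts (i) and (iv) of Lemma~\ref{le:rungs}.

If $X\in A^\lambda_1$, the same argument shows that $uv$ afterwards enters $Q^\mu$ through $A^\mu_N$. The edge directed from $v$ to $u$ then has the required form, with $\lambda$ and $\mu$ exchanged.\qed

\proofof{Lemma~\ref{le:overlap}}
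Let $e$ and $e'$ have types $(\lambda,\mu;i,j)$ and $(\lambda,\mu;i',j')$. Suppose that $j\geq i'+3$, and put $k=i'+1$. Then $1<k$ and $k+1\leq j-1<N$. By Lemma~\ref{le:escape},
\[
\begin{array}{ll}
e'\text{ crosses } & A^\lambda_k,\ A^\lambda_{k+1},\ A^\lambda_N,\ A^\mu_1,\\[2pt]
e\text{ crosses } & A^\lambda_N,\ A^\mu_1,\ A^\mu_k,\ A^\mu_{k+1},
\end{array}
\]
in these orders. The centers of $a_1,a_k,a_{k+1},a_N$ are on the right of both edges.

Let $H$ and $H'$ be the closed half-planes on the right of $e$ and $e'$, and let $\Omega=H\cap H'$. This is a convex wedge, or a half-plane if $e=e'$. Orient the boundary of each of these regions so that the region is on its right. Each fan edge containing one of the six rungs above starts inside $\Omega$ and leaves it exactly once.

Fan edges that start in $\Omega$ and cross $\partial H$ leave $\Omega$ in the same order in which they cross $\partial H$. This is trivial if $e=e'$. Otherwise $\partial H$ and $\partial\Omega$ share a ray, and their other two rays bound the wedge $H\setminus\Omega$. A fan edge that does not leave through the shared ray traverses this wedge from one bounding ray to the other. These traversals are disjoint, so they preserve the order. The same holds for $H'$.

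Combining the two lists, the fan edges containing
\[
A^\lambda_k,\ A^\lambda_{k+1},\ A^\lambda_N,\ A^\mu_1,\ A^\mu_k,\ A^\mu_{k+1}
\]
leave $\Omega$ in this order. In particular, the levels $a_k,a_{k+1},a_k,a_{k+1}$ alternate along $\partial\Omega$. The two fan edges of $a_k$ cut $\Omega$ into two parts, which separate the two exit points of level $a_{k+1}$. But these points are joined inside $\Omega$ by the fan of $a_{k+1}$. So two blue edges cross, a contradiction.\qed

\section{An Algorithm for Embedding the Trees of a Satisfiable Instance}\label{se:alg}

We prove Proposition~\ref{pr:yes}, working again with the full trees. By Property~\ref{pr:lex}, we can identify the levels with $1,\dots,|W|$ in an order satisfying $I^*$.

First draw the tester of a constraint $(m;p,q)$ on its own. The levels $p$ and $q$ are on the same side of $m$. Let $\delta=1/4$ if they are smaller than $m$, and $\delta=-1/4$ otherwise. For $i=1,2,3$, put
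\[
\rho=(m+\delta,0),\quad x_i=(m,-i),\quad y_i=(p,-i+\tfrac14),\quad z_i=(q,-i-\tfrac14).
\]
The edges at $\rho$ lie on one side of the vertical line through the $x_i$. The other edges lie on the other side, in three disjoint horizontal bands. So the drawing is planar, and all of it except $\rho$ lies below the horizontal axis.

Now place the vertices of the two trees.
\begin{enumerate}
\item Put $c_a$ at $(a,0)$ and $j_t$ at $(-t,t)$.
\item Give each constraint $\kappa$ its own slope $s_\kappa$ with $0<s_\kappa<1/\bigl(4(|W|+M+1)\bigr)$.
\item In copy $R_t$, draw the tester of $\kappa$ as the image of its own drawing under the map
\[
(\xi,\eta)\mapsto\bigl(\xi,\ t+s_\kappa(\xi+t)+\varepsilon\eta\bigr),
\]
where $\varepsilon>0$ is small.
\item Put $r$ at $(0,-L)$, where $L$ is large.
\end{enumerate}

The edge from $j_t$ to the root of the tester of $\kappa$ lies on the ray of slope $s_\kappa$ from $j_t$. For small $\varepsilon$, the rest of this tester lies below that ray and above all rays of smaller slope. So each copy is drawn without crossings. Moreover, $R_t$ lies at heights in $(t-\frac12,t+\frac12)$ and at abscissae at least $-t$.

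The spokes lie below all copies. The edge $rj_t$ lies below each $R_s$ with $s>t$. For large $L$ it passes to the left of each $R_s$ with $s<t$, and it meets $R_t$ only at $j_t$. Hence $\TR$ is planar.

The fan of level $a$ lies within horizontal distance $1/4$ of $c_a$ and, apart from $c_a$, above the horizontal axis. So distinct fans are disjoint, and a fan meets the edges at $r$ only at its center. A small generic perturbation removes overlaps between edges of one fan and preserves the other properties. Then $\TB$ is planar as well.\qed

\section{Conclusions}\label{se:end}

We have proved that deciding geometric simultaneous embeddability is NP-hard for two trees. The depth of the blue tree is the smallest possible. A tree of depth $1$ is a star, and a star is planar on every point set in general position, so it can be embedded together with any planar graph. The branching of the red tree is also needed, since a tree of depth $2$ and a path always have an embedding~\cite{agkn}. We made no attempt to reduce the very large constants $h$ and $M$.

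Several questions remain. The main one is the complexity for a tree and a path. Our proof needs all vertices of a level to be adjacent to one center, and a path offers no such vertex. The spokes must belong to both trees in Lemma~\ref{le:order}, so the case of edge-disjoint trees is open too. Finally, we do not know whether the problem for two trees belongs to NP, or whether it is complete for the existential theory of the reals.

\end{document}
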